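\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{A characterization of Jordan algebras by the symmetry of transition probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the theorems of Alfsen--Shultz and Araki, two axioms single out the state spaces of Jordan algebras among the spectral convex sets: transition probabilities between pure states are symmetric, and compressions preserve pure states. We prove that for atomic spectral spaces, and in particular in finite dimensions, the first axiom suffices. More generally, a spectral order unit space with a faithful normal semifinite trace $\tau$ is a JBW-algebra if and only if $\tau(U_pq)=\tau(U_qp)$ for all projective units $p$ and $q$, and this symmetry is automatic when there is no summand of type $\mathrm{I}_2$. It follows that a finite dimensional spectral convex set whose automorphism group is transitive on the pure states is the state space of a Euclidean Jordan algebra.
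\end{abstract}

{\small {\bf Keywords:} JBW-algebras, order unit spaces, spectral duality, transition probabilities, traces}

{\small {\bf Subject Classification:} Primary 17C65; Secondary 46B40, 81P16}

\section{Introduction}

Let $(A,C,u)$ be an order unit space which is the dual of a base norm space. Two positive projections $U$ and $U'$ on $A$ are {\em complementary} if each has as its positive fixed points precisely the positive elements in the kernel of the other. A {\em compression} is a w*-continuous positive projection $U$ with $Uu\leq u$ for which there is a projection $U'$ of the same kind such that $U,U'$ are complementary, and so are their preadjoints. The element $p=Uu$ is called a {\em projective unit}. It determines $U$, and we write $U=U_p$. The set of projective units is denoted by $\PP$. We call $A$ {\em spectral} if it is in spectral duality with its predual in the sense of Alfsen and Shultz \cite{AS76,AS03}. Each element of $A$ then has a unique spectral resolution with values in $\PP$. A convex set is {\em spectral} if it is the normal state space of such an $A$.

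The main examples are the JBW-algebras. Recall that a {\em JB-algebra} is a real Jordan algebra with a complete norm such that $\|a\circ b\|\leq\|a\|\|b\|$ and $\|a\|^2=\|a^2\|\leq\|a^2+b^2\|$, and that a {\em JBW-algebra} is a JB-algebra with a predual. In any spectral space the functional calculus provides squares, and so one can put
\begin{equation}\label{prod}
a\circ b:=\tfrac14\left((a+b)^2-(a-b)^2\right).
\end{equation}
In general this product is not bilinear. A basic problem of the theory is to find out which conditions make it so.

A minimal nonzero projective unit is an {\em atom}, and $A$ is {\em atomic} if each nonzero projective unit dominates an atom, as is always the case in finite dimensions. An atom $p$ determines a pure normal state $\hat p$ by $U_pa=\hat p(a)p$. For atoms $p$ and $q$, the number $\hat p(q)$ is the {\em transition probability} from $p$ to $q$. Alfsen and Shultz \cite{AS78}, see also \cite[Chapter 9]{AS03}, and in finite dimensions Araki \cite{Ar}, obtained the Jordan structure from the following two axioms.
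\begin{description}
\item[\rm\em Symmetry:] $\hat p(q)=\hat q(p)$ for all atoms $p$ and $q$.
\item[\rm\em Purity:] compressions map pure states to multiples of pure states.
\end{description}
To our knowledge it has been open since then, even in finite dimensions, whether the purity axiom is needed.

The question has come up again in the foundations of quantum mechanics. In finite dimensions the symmetry axiom is known to make the cone and all its faces self-dual \cite{Ar,BBKM}. Barnum, M\"uller and Ududec \cite{BMU} assumed that the automorphism group is transitive on the ordered $k$-tuples of perfectly distinguishable pure states for every $k$, and derived purity from an additional postulate, the absence of third order interference. Barnum and Hilgert \cite{BH} removed that postulate, keeping the transitivity assumption, by means of the classification of regular convex bodies. Our first result settles the question without any assumption on automorphisms or on the dimension.

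\begin{theorem}\label{thm:atomic}
An atomic spectral order unit space is a JBW-algebra if and only if its transition probabilities are symmetric.
\end{theorem}

We deduce this from a result that does not involve atoms. By a {\em trace} we mean an additive, positively homogeneous map $\tau\colon C\to[0,\infty]$ which vanishes only at $0$, preserves suprema of bounded increasing nets, and has the following two properties. Each nonzero $p\in\PP$ dominates a nonzero $q\in\PP$ with $\tau(q)<\infty$, and
\begin{equation}\label{trace}
\tau(a)=\sum_i\tau(U_{p_i}a)\quad\mbox{for all }a\in C
\end{equation}
whenever $(p_i)$ is a family in $\PP$ with sum $u$. A projective unit $z$ is {\em central} if $U_z+U_{u-z}=I$, and $p\in\PP$ is {\em abelian} if every projective unit below $p$ has the form $p\wedge z$ with $z$ central. We say that $A$ has {\em no summand of type $\mathrm{I}_2$} if every central projective unit that is the join of two abelian ones is itself abelian.

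\begin{theorem}\label{thm:trace}
Let $A$ be a spectral order unit space with a trace $\tau$. Then $A$ is a JBW-algebra if and only if
\begin{equation}\label{sym}
\tau(U_pq)=\tau(U_qp)\quad\mbox{for all }p,q\in\PP.
\end{equation}
If $A$ has no summand of type $\mathrm{I}_2$, then \eqref{sym} always holds.
\end{theorem}

The exception cannot be avoided, see Remark \ref{rem:I2}. To state the consequences in finite dimensions, recall that points $\omega_1,\ldots,\omega_k$ of a convex set are {\em perfectly distinguishable} if there are affine functions $e_i\geq0$ with $\sum_i e_i=1$ and $e_i(\omega_j)=\delta_{ij}$.

\begin{corollary}\label{cor:finite}
A finite dimensional compact convex set $K$ is the state space of a Euclidean Jordan algebra in each of the following cases.
\begin{enumerate}[(1)]
\item $K$ is spectral, and its affine automorphisms act transitively on its extreme points.
\item Each point of $K$ is a convex combination of perfectly distinguishable extreme points, and the affine automorphisms act transitively on the ordered pairs of perfectly distinguishable extreme points.
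\end{enumerate}
\end{corollary}

Part (2) shows that in the theorem of Barnum and Hilgert transitivity is needed only for $k=2$.

The proof borrows the linear extension of a symmetric pairing from the characterization of spin factors by Lemmens, Roelands and van Imhoff \cite{LRI}, so let us compare the two. Building on work of Walsh \cite{Wa}, they pair the boundary points of a strictly convex cone with their supporting functionals. They prove that this pairing $B$ is symmetric by passing to the limit in an identity for the gauge $M(x/y)=\inf\{\lambda>0\colon x\leq\lambda y\}$, and then extend $B$ linearly to obtain an inner product and the Jordan product. Their identity is supplied by an antihomogeneous order-antimorphism. Such maps are now known to characterize the unital JB-algebras \cite{RT}, but we have none to start from. Instead we use the function which counts, by means of the trace, the positive eigenvalues of $x-\lambda y$. This count turns out to satisfy Weyl's monotonicity principle (Lemma \ref{weyl}), and so compressions cannot increase it. The resulting inequality replaces the gauge identity, and in the limit it gives the symmetry of $B$ (Proposition \ref{symB}). Beyond rank two the linear extension of $B$ does not yet give the product. The additional step is that $U_pq$ and $U_qp$ have the same spectral distribution (Lemma \ref{angles}). The operators $T_e$ used in the last part are those of Alfsen and Shultz \cite{AS78}, who also used linear extension of transition probabilities. The use of continuous geometry in connection with transition probabilities goes back to von Neumann \cite{vN2}.

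\section{Traces and ranks}

Let $A$ be spectral, and write $p':=u-p$ and $A_p:=U_pA$ for $p\in\PP$. We call $p,q\in\PP$ {\em orthogonal}, written $p\perp q$, if $p\leq q'$. We need the following facts from \cite{AS76} and \cite[Chapters 7 and 8]{AS03}.
\begin{enumerate}[(S1)]
\item If $p\in\PP$, then $p'\in\PP$. For $a\in C$ the conditions $U_pa=a$, $U_{p'}a=0$ and $a\leq\|a\|p$ are equivalent. A positive element $\varphi$ of the predual satisfies $\varphi\circ U_p=\varphi$ if and only if $\varphi(p')=0$.
\item $\PP$ is a complete orthomodular lattice, and the join of an orthogonal family is its w*-sum. If $p\leq q$, then $q-p\in\PP$,
\[
U_pU_q=U_qU_p=U_p\quad\mbox{and}\quad U_{p'}U_q=U_qU_{p'}=U_{q-p}.
\]
\item For each $a\in A$ there is a unique compactly supported $\PP$-valued Borel measure $E_a$ on $\R$ with $E_a(\R)=u$ and $a=\int t\,dE_a(t)$. We have $a\in A_p$ if and only if $E_a(\R\setminus\{0\})\leq p$.
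\end{enumerate}
For a Borel function $f$ that is bounded on bounded sets we put $f(a):=\int f\,dE_a$. In particular, this defines $a^+$, $a^-$ and $a^2$.

In this section and the next we fix a trace $\tau$. We call $p\in\PP$ {\em finite} if $\tau(p)<\infty$. By Zorn's lemma each projective unit is an orthogonal sum of finite ones. Define
\[
B(p,a):=\tau(U_pa)\quad\mbox{for }p\in\PP\mbox{ and }a\in C.
\]
If $p$ is finite, then $B(p,\cdot)$ extends to a positive linear functional on $A$. The pairing $B$ preserves suprema of bounded increasing nets in its second argument. Applying \eqref{trace} to $U_pa$ shows that it is additive over arbitrary orthogonal families in its first argument.

For $a\in A$ and $s\geq0$ let
\[
e_s(a):=E_a((s,\infty)),\qquad n_s(a):=\tau(e_s(a)),
\]
and
\[
\Psi_s(a):=\tau((a-su)^+)=\int_s^\infty n_t(a)\,dt.
\]
Ky Fan's variational formula takes the form
\begin{equation}\label{fan}
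\Psi_s(a)=\sup\{B(q,a)-s\tau(q)\colon q\in\PP\mbox{ finite}\}.
\end{equation}
Indeed, $B(q,a-su)\leq B(q,(a-su)^+)\leq\Psi_s(a)$ by \eqref{trace}. The first inequality is an equality if $q\leq e_s(a)$, and the middle term increases to $\Psi_s(a)$ as $q$ increases to $e_s(a)$. Note that the supremum is attained at $e_s(a)$ if this projective unit is finite.

\begin{lemma}\label{weyl}
If $a\leq b$ and $\tau(b^+)<\infty$, then $n_s(a)\leq n_s(b)$ for all $s\geq0$.
\end{lemma}
\begin{proof}
Let $a_t:=a+t(b-a)$ and $\psi_s(t):=\Psi_s(a_t)$ for $0\leq t\leq1$. By \eqref{fan} we have $\Psi_0(a_t)\leq\tau(b^+)$, so that $n_s(a_t)\leq\tau(b^+)/s$ for $s>0$. Again by \eqref{fan}, the function $\psi_s$ is convex and has at each $t\in[0,1]$ a supporting line with slope $B(e_s(a_t),b-a)$. These slopes are bounded. Hence $\psi_s$ is Lipschitz, and for $0<r<s$ we have
\[
(\psi_r-\psi_s)'(t)=B(e_r(a_t)-e_s(a_t),b-a)\geq0
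\]
for almost all $t$. Comparing $t=0$ with $t=1$ gives $\int_r^sn_\lambda(a)\,d\lambda\leq\int_r^sn_\lambda(b)\,d\lambda$. As both integrands are right continuous on $[0,\infty)$, the lemma follows.
\end{proof}

For $a\in C$ the number $n_0(a)$ is the trace of the support of $a$, and we think of it as the rank of $a$. We now show that it behaves like the rank of a matrix.

\begin{proposition}\label{rank}
If $p,q\in\PP$ are finite, then
\[
\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q).
\]
\end{proposition}
\begin{proof}
For $t>0$ let $x_t:=p-tq$ and $k_t:=e_0(x_t)+e_0(-x_t)$. Since $x_t\leq p$ and $-x_t\leq tq$, Lemma \ref{weyl} gives $\tau(k_t)\leq\tau(p)+\tau(q)$. Applying $\tau$ to $x_t^++tq=x_t^-+p$ we find that
\[
\Psi_0(x_t)-\Psi_0(-x_t)=\tau(p)-t\tau(q).
\]
By \eqref{fan}, the convex functions $\Psi_0(x_t)$ and $\Psi_0(-x_t)$ have supporting lines at $t$ with slopes $-B(e_0(x_t),q)$ and $B(e_0(-x_t),q)$, respectively. Choose $t$ at which both are differentiable. Then $B(k_t,q)=\tau(q)$, and \eqref{trace} yields $U_{k_t'}q=0$. So $q\leq k_t$. Also $p=x_t+tq\in A_{k_t}$, and hence $p\leq k_t$. This proves that $\tau(p\vee q)\leq\tau(p)+\tau(q)$.

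Applying this to $p-p\wedge q$ and $q-p\wedge q$ we get $\tau(p\vee q)+\tau(p\wedge q)\leq\tau(p)+\tau(q)$. The same inequality for $k-p$ and $k-q$, where $k:=p\vee q$, is the reverse inequality.
\end{proof}

It follows that the finite projective units form a directed set, so that
\[
A_{\rm fin}:=\bigcup\{A_k\colon k\in\PP\mbox{ finite}\}
\]
is a linear subspace. Moreover, for finite $k$ the lattice $L_k:=\{p\in\PP\colon p\leq k\}$ is modular, since $\tau$ is a strictly increasing valuation on it.

\begin{lemma}\label{inertia}
If $e\in\PP$ is finite and $x\in A_{\rm fin}$, then $n_0(U_ex)\leq n_0(x)$.
\end{lemma}
\begin{proof}
Put $p:=e_0(x)$, $w:=(p\vee e)-e$ and $q:=(p\vee w)-w$. Then $q\leq e$, and $\tau(q)\leq\tau(p)$ by Proposition \ref{rank}. From $x\leq\|x\|(q+w)$ we get $U_ex\leq\|x\|q$. Now apply Lemma \ref{weyl}.
\end{proof}

\section{Symmetry of the pairing}

In this section we prove the last assertion of Theorem \ref{thm:trace}. Given $q$ and $f$, we tilt $q$ slightly out of $q\vee f$ and compare eigenvalues before and after the corresponding compression.

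\begin{lemma}\label{tilt}
Let $q,f,c\in\PP$ be finite, with $\tau(c)=\tau(q)$ and $c\perp(q\vee f)-q$. If $\alpha c\leq U_cq\leq\beta c$, where $0<\alpha\leq\beta<1$, then
\[
(1-\beta)B(q,f)\leq(\alpha^{-1}-1)B(f,q).
\]
\end{lemma}
\begin{proof}
Write $e:=q\vee f$, $p:=e-q$, $\ell:=p+c$ and $\varepsilon:=\alpha^{-1}-1$. Then $\tau(\ell)=\tau(e)$. By (S2) we have $U_\ell p=p$ and $U_\ell q=U_\ell U_{p'}q=U_cq$, so that $U_\ell(e+\varepsilon q)\geq\ell$. Thus, for $0<\lambda\leq1$,
\[
\lambda\ell-U_\ell f\leq U_\ell\big(\lambda e-(f-\varepsilon q)\big).
\]
Lemmas \ref{weyl} and \ref{inertia} give $n_0(\lambda\ell-U_\ell f)\leq n_0(\lambda e-(f-\varepsilon q))$. Subtracting both sides from $\tau(\ell)=\tau(e)$ we obtain
\[
\tau\big(E_{U_\ell f}([\lambda,\infty))\big)\geq\tau\big(E_{f-\varepsilon q}([\lambda,\infty))\big).
\]
Integration over $0<\lambda\leq1$, followed by \eqref{fan}, yields
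\begin{equation}\label{lower}
\tau(U_\ell f)\geq\Psi_0(f-\varepsilon q)\geq\tau(f)-\varepsilon B(f,q).
\end{equation}

To bound $\tau(U_\ell f)$ from above, let $g\in L_q$. Then $U_cg\leq\beta c$ and $n_0(U_cg)\leq\tau(g)$, so $\tau(U_cg)\leq\beta\tau(g)$. By (S3) it follows that $\tau(U_ca)\leq\beta\tau(a)$ for all positive $a\in A_q$. As $U_cf=U_cU_{p'}U_ef=U_cU_qf$, we get $B(c,f)\leq\beta B(q,f)$. Since $B(p,f)+B(q,f)=\tau(f)$, this shows that
\[
\tau(U_\ell f)=B(p,f)+B(c,f)\leq\tau(f)-(1-\beta)B(q,f).
\]
Comparison with \eqref{lower} proves the lemma.
\end{proof}

The next lemma produces tilts for which the two constants are almost equal.

\begin{lemma}\label{exist}
Let $q_0,f,r\in\PP$ be finite with $r\perp q_0\vee f$, and suppose that $A_{q_0+r}\neq A_{q_0}+A_r$. For each $0<\delta<1$ there is a nonzero $q\in L_{q_0}$ such that
\begin{equation}\label{good}
(1-\delta)^2B(q,f)\leq B(f,q).
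\end{equation}
\end{lemma}
\begin{proof}
Let $k:=q_0+r$. Choose $h\notin A_{q_0}+A_r$ with $0\leq h\leq k$, and put $y:=q_0+\delta h$ and $g:=e_\delta(y)\leq k$. As $q_0\leq y\leq q_0+\delta k$, Lemma \ref{weyl} shows that $n_s(y)=\tau(q_0)$ for $\delta\leq s<1$. Hence $\tau(g)=\tau(q_0)$ and $E_y((\delta,1))=0$. So $U_gy\geq g$, and therefore
\[
(1-\delta)g\leq U_gq_0\leq g.
\]
If $U_gq_0=g$, then $g\leq q_0$ by (S1), and so $g=q_0$. The spectral resolution of $y$ would then give $y\in A_{q_0}+A_r$, contrary to the choice of $h$.

Consequently the spectral measure of $U_gq_0$ does not vanish on $[1-\delta,1)$. This interval is a countable union of intervals $[\alpha,\beta]$ with $1-\beta=(1-\delta)(1-\alpha)$. Fix one for which $c:=E_{U_gq_0}([\alpha,\beta])\neq0$. Then $c\leq g$ and $\alpha c\leq U_cq_0\leq\beta c$.

Now let $q:=(c\vee r)-r\leq q_0$. As $c\leq q+r$, the projective unit $c$ is orthogonal to both $q_0-q$ and $(q\vee f)-q$. In particular $U_cq=U_cq_0$. We have $\tau(q)\leq\tau(c)$ by Proposition \ref{rank}, and $\tau(c)=n_0(U_cq)\leq\tau(q)$ by Lemma \ref{inertia}. So $q\neq0$, and Lemma \ref{tilt} gives $\alpha(1-\delta)B(q,f)\leq B(f,q)$, which implies \eqref{good}.
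\end{proof}

To see what happens when there is no such $r$, we use two facts from lattice theory. A complete orthocomplemented modular lattice is a continuous geometry \cite{Ka}. In a continuous geometry the centre is closed under arbitrary joins and meets, and if no nonzero element below $a$ has a common complement with an element below $b$, then the least central elements above $a$ and above $b$ have meet $0$, see \cite[Parts I and III]{vN}.

Note also that if $p\perp q$, then by (S3) each projective unit in $A_p+A_q$ is the sum of one below $p$ and one below $q$. In particular, a central $z\in\PP$ splits the lattice $\PP$ as the product of its intervals below $z$ and below $z'$.

\begin{lemma}\label{central}
Let $q\leq e$ be finite projective units. If $A_{q+r}=A_q+A_r$ for all finite $r\perp e$, then there is a central $z\in\PP$ with $q\leq z\leq e$.
\end{lemma}
\begin{proof}
For finite $k\geq e$ let $z_k$ be the least central element of the continuous geometry $L_k$ above $q$. Suppose that nonzero elements $q_1\leq q$ and $r_1\leq k-e$ have a common complement in $L_k$. By modularity they have a common complement $h$ in $L_{q_1+r_1}$. Then $h\neq0$ and $h\wedge q=0=h\wedge(k-e)$, which is impossible as $h\in A_q+A_{k-e}$. We conclude that $z_k\leq e$.

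If $e\leq k\leq l$ with $l$ finite, then $z_l$ is central in $L_k$, and so $z_k\leq z_l$. Hence $z:=\bigvee_l z_l$ is central in every $L_k$. Thus $U_z+U_{z'}$ fixes all finite projective units. By w*-continuity and (S3) it is the identity.
\end{proof}

\begin{proposition}\label{symB}
If $A$ has no summand of type $\mathrm{I}_2$, then $B(q,f)=B(f,q)$ for all $q,f\in\PP$.
\end{proposition}
\begin{proof}
It suffices to prove \eqref{good} for all $q,f\in\PP$ and $0<\delta<1$. Both sides are additive over orthogonal families. We may therefore assume that $f$ is finite, and that $f$ either is abelian or dominates no nonzero abelian projective unit. Fix $f$ and $\delta$, and call $q\in\PP$ {\em good} if it satisfies \eqref{good}.

Suppose that not every projective unit is good. By Zorn's lemma there is then a nonzero finite $q$ which dominates no nonzero good projective unit. Those below $f$ or $f'$ are good, so
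\begin{equation}\label{generic}
q\wedge f=0=q\wedge f'.
\end{equation}
By Lemmas \ref{exist} and \ref{central}, for each $q_0\in L_q$ there is a central $z_0$ with $q_0\leq z_0\leq q_0\vee f$. Modularity gives $q\wedge z_0\leq q\wedge(q_0\vee f)=q_0$. So $q_0=q\wedge z_0$, and $q$ is abelian.

Let $z$ be central with $q\leq z\leq q\vee f$, and put $f_1:=f\wedge z$ and $w:=f'\wedge z$. Then $z=q\vee f_1$. The projective unit $g:=(q\vee w)-w\leq f_1$ is nonzero by \eqref{generic}. We claim that it is abelian. Given $g_0\in L_g$, write $q\wedge(g_0+w)=q\wedge z_0$ with $z_0$ central. By modularity $(q\wedge z_0)\vee w=g_0+w$. Computing separately below $z_0$ and below $z_0'$ we find that $g_0=g\wedge z_0$, which proves the claim.

By the choice of $f$ it follows that $f$ is abelian. So $z$ is the join of two abelian projective units, and by assumption it is abelian. But then $f_1$ is central, and $q=(q\wedge f_1)+(q\wedge w)=0$ by \eqref{generic}. This is a contradiction.
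\end{proof}

\begin{remark}\label{rem:I2}
Let $X$ be a finite dimensional normed space which is smooth and strictly convex but not Euclidean. The space $\R\oplus X$ with the cone $\{(\lambda,x)\colon\|x\|\leq\lambda\}$ is spectral \cite[Chapter 8]{AS03}, and $\tau(\lambda,x)=2\lambda$ is a trace on it. It is not a JB-algebra. So summands of type $\mathrm{I}_2$ have to be excluded in Proposition \ref{symB}.
\end{remark}

\section{Proofs of Theorems \ref{thm:atomic} and \ref{thm:trace}}

In the three lemmas below we assume that $\tau$ is a trace satisfying \eqref{sym}. We first extend $B$ by setting
\[
B(x,a):=\int_{\R\setminus\{0\}}t\,B(E_x(dt),a)\quad\mbox{for }x\in A_{\rm fin}\mbox{ and }a\in A.
\]
This expression is linear in $a$. If $x,y\in A_{\rm fin}$ have finite spectrum, then $B(x,y)=B(y,x)$ by \eqref{sym}. For arbitrary $x,y\in A_k$, with $k$ finite, choose step functions $x_n\in A_k$ of $x$ and $y_n\in A_k$ of $y$ that converge in norm to $x$ and $y$. Then
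\[
|B(x,y)-B(x_n,y_n)|\leq\tau(k)\big(\|x-x_n\|\|y\|+\|x_n\|\|y-y_n\|\big)\to0.
\]
So $B$ is symmetric on $A_{\rm fin}$, and hence bilinear. It is an inner product there, with $\|x\|_2^2:=B(x,x)=\tau(x^2)$. If $p$ is finite and $x\in A_p$, then $B(x,a)=B(x,U_pa)$ by (S2). Thus $U_p$ acts on $A_{\rm fin}$ as an orthogonal projection. The same is true of $U_{p'}$, which agrees with $U_{k-p}$ on $A_k$ for $k\geq p$.

\begin{lemma}\label{angles}
If $e,f\in\PP$ are finite, then $\Psi_s(U_ef)=\Psi_s(U_fe)$ for all $s>0$. In particular, $\|U_ef\|_2=\|U_fe\|_2$.
\end{lemma}
\begin{proof}
Let $q:=e_s(U_ef)\leq e$ and $p:=e_0(U_fq)\leq f$. Then $\tau(p)\leq\tau(q)$ by Lemma \ref{inertia}, and
\[
B(q,f)=B(f,q)=\tau(U_pU_fq)=B(p,q)\leq B(p,e).
\]
Using \eqref{fan} we deduce that
\[
\Psi_s(U_ef)=B(q,f)-s\tau(q)\leq B(p,U_fe)-s\tau(p)\leq\Psi_s(U_fe).
\]
Exchanging $e$ and $f$ gives equality. The last assertion follows from the identity $\tau(a^2)=2\int_0^\infty\Psi_s(a)\,ds$ for $a\in C$.
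\end{proof}

For finite $e\in\PP$ let
\[
T_e:=\tfrac12(I+U_e-U_{e'}).
\]
On $A_{\rm fin}$ this operator is symmetric and positive semidefinite with respect to $B$.

\begin{lemma}\label{diag}
If $e,f,g\in\PP$ are finite and $f\perp g$, then $B(f,T_ef)=B(e,f)$ and $B(f,T_eg)=0$.
\end{lemma}
\begin{proof}
Let $k:=e\vee f$. Lemma \ref{angles}, applied to $e$ and to $k-e$, gives $B(f,U_ef)=\|U_fe\|_2^2$ and
\[
B(f,U_{e'}f)=\|U_{k-e}f\|_2^2=\|f-U_fe\|_2^2=\tau(f)-2B(f,e)+\|U_fe\|_2^2.
\]
As $B(f,f)=\tau(f)$, the first identity follows. Using it for $f$, $g$ and $f+g$ we obtain the second.
\end{proof}

\begin{lemma}\label{bilinear}
The product \eqref{prod} is bilinear on $A$.
\end{lemma}
\begin{proof}
Fix a finite $e\in\PP$, and let $H$ be the Hilbert space obtained from the semi-inner product $(x\mid y):=B(x,T_ey)$ on $A_{\rm fin}$. We claim that for each $a\in A$ there is a vector $\xi(a)\in H$ such that
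\begin{equation}\label{xi}
(x\mid\xi(a))=B(x,T_ea)\mbox{ for all }x\in A_{\rm fin},\quad\mbox{and}\quad(\xi(a)\mid\xi(a))=B(e,a^2).
\end{equation}
Observe that the first condition determines $\xi(a)$ and is linear in $a$.

Suppose first that $a$ has finite spectrum. Then $a=\sum_j\alpha_jf_j$, where $(f_j)$ is an orthogonal family of finite projective units and the $\alpha_j$ take finitely many values. By Lemma \ref{diag} the $f_j$ are orthogonal in $H$, and
\[
\sum_j\alpha_j^2(f_j\mid f_j)=\sum_j\alpha_j^2B(e,f_j)=B(e,a^2).
\]
So $\sum_j\alpha_jf_j$ converges in $H$. Its sum satisfies \eqref{xi}, since $U_e$, $U_{e'}$ and $B(x,\cdot)$ preserve limits of bounded increasing nets. For general $a$ choose step functions $a_n$ of $a$ that converge to $a$ in norm. Then $a_n^2\to a^2$. As $a_n-a_m$ has finite spectrum, the distance in $H$ between $\xi(a_n)$ and $\xi(a_m)$ is at most $\tau(e)^{1/2}\|a_n-a_m\|$. The limit of $(\xi(a_n))$ satisfies \eqref{xi}, which proves the claim.

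It follows that $B(e,a\circ b)=(\xi(a)\mid\xi(b))$ is bilinear in $a$ and $b$. By \eqref{fan} the functionals $B(e,\cdot)$, with $e$ finite, separate the points of $A$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Assume \eqref{sym}. By Lemma \ref{bilinear}, $(A,\circ)$ is a commutative algebra. The functional calculus gives $f(a)\circ g(a)=(fg)(a)$ for polynomials $f$ and $g$. So the algebra is power associative with identity $u$, and $-u\leq a\leq u$ implies $0\leq a^2\leq u$. A complete order unit space with such a product is a JB-algebra, see \cite{IL} and \cite[Theorem 2.49]{AS03}. As $A$ has a predual, it is a JBW-algebra.

Conversely, in a JBW-algebra the projective units are the idempotents and $T_pa=p\circ a$, see \cite[Chapters 1 and 2]{AS03}. For finite $p$ and $q$ we get from \eqref{trace} that $\tau(U_pq)=\tau(p\circ q)$, which is symmetric in $p$ and $q$. By additivity \eqref{sym} holds for all $p,q\in\PP$. The final assertion is Proposition \ref{symB}.
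\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atomic}]
Transition probabilities in a JBW-algebra are symmetric \cite[Chapter 5]{AS03}. Conversely, suppose that $A$ is atomic with symmetric transition probabilities. Each maximal orthogonal family $(r_j)$ of atoms has sum $u$, and hence
\begin{equation}\label{stoch}
\sum_j\hat r_j(p)=1\quad\mbox{for every atom }p.
\end{equation}
Define $\tau(a):=\sum_j\hat r_j(a)$ for $a\in C$. This map is additive and positively homogeneous, and it preserves suprema of bounded increasing nets. Each projective unit is an orthogonal sum of atoms. So \eqref{stoch} and (S3) imply that $\tau$ vanishes only at $0$ and does not depend on the family $(r_j)$. Given $(p_i)$ in $\PP$ with sum $u$, we may thus assume that each $r_j$ lies below some $p_i$. Then $\tau(U_{p_i}a)=\sum_{r_j\leq p_i}\hat r_j(a)$, which proves \eqref{trace}. So $\tau$ is a trace.

For atoms $p$ and $q$ we have $\tau(U_pq)=\hat p(q)$, and \eqref{sym} follows by additivity. Now apply Theorem \ref{thm:trace}.
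\end{proof}

\begin{remark}\label{rem:stoch}
The construction of the trace uses only \eqref{stoch}. So in an atomic spectral space without a summand of type $\mathrm{I}_2$ it is enough that the transition probabilities are doubly stochastic.
\end{remark}

\section{Proof of Corollary \ref{cor:finite}}

Let $A$ be the order unit space of affine functions on $K$. We have to show that $A$ is a JB-algebra.

\begin{proof}[Proof of part (1)]
The compact group of unital order automorphisms of $A$ acts transitively on the pure states, and hence on the atoms. Averaging a strictly positive functional and rescaling, we obtain a positive functional $\tau$ with value $1$ on every atom. The atoms generate $C$, so $\hat p\leq\tau$ for each atom $p$.

Let $r_1,\ldots,r_n$ be atoms with sum $u$, and put $e_m:=\sum_{j\leq m}r_j$ and $\varphi_m:=\tau-\sum_{j\leq m}\hat r_j$. Note that $\varphi_m(e_m)=0$. If $m<n$ and $\varphi_m\geq0$, then (S1) gives
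\[
\varphi_m=\varphi_m\circ U_{e_m'}=\tau\circ U_{e_m'}\geq\hat r_{m+1}\circ U_{e_m'}=\hat r_{m+1},
\]
so that $\varphi_{m+1}\geq0$. By induction $\varphi_n\geq0$, and as $\varphi_n(u)=0$ we have $\varphi_n=0$. Thus \eqref{stoch} holds, and $\tau$ is a trace by Remark \ref{rem:stoch}.

Now $A$ is the direct sum of the spectral spaces $A_z$, where $z$ runs through the minimal nonzero central projective units. The nonzero abelian projective units below such a $z$ are atoms. If $z$ is not the join of two distinct atoms, then $A_z$ is a JB-algebra by Theorem \ref{thm:trace}. Otherwise $\tau(z)=2$ by Proposition \ref{rank}. In that case each $x\in X:=A_z\cap\ker\tau$ has eigenvalues $\pm\|x\|$ in $A_z$. So the cone of $A_z$ is $\{\lambda z+x\colon x\in X,\ \|x\|\leq\lambda\}$, and its atoms are the elements $\frac12(z+x)$ with $\|x\|=1$. An automorphism that maps one of these atoms to another fixes $z$. Therefore the isometry group of $X$ is transitive on the unit sphere. This compact group preserves an inner product, so $X$ is Euclidean and $A_z$ is a spin factor.
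\end{proof}

\begin{proof}[Proof of part (2)]
By a theorem of M\"uller and Ududec \cite[Theorem 1]{MU}, the transitivity assumption implies that the cone over $K$ is self-dual for an inner product in which the extreme points of $K$ are unit vectors and perfectly distinguishable extreme points are orthogonal. We use it to identify $A$ with its dual, so that $K=\{x\in C\colon(u\mid x)=1\}$. Each $y\in C$ can be written as $\sum_{i=1}^mc_ip_i$, with orthonormal extreme points $p_i$ of $K$ and $c_i=(y\mid p_i)$.

Taking $y=u$ shows that $(u\mid u)$ is an integer. For $h\in A$ and $y=u+\varepsilon h$ we have $c_i=1+O(\varepsilon)$ and $\sum_ic_i=(u\mid u)+O(\varepsilon)$. So $m=(u\mid u)$ for small $\varepsilon>0$, and expanding the squared length of $u-\sum_ip_i$ gives $\sum_ip_i=u$. Thus every $h\in A$ is a linear combination of orthonormal extreme points with sum $u$.

Let $F$ be a face of $C$. Write a relative interior point of $F$ in this way as $\sum_i\lambda_ip_i$, and put $p:=\sum_{\lambda_i>0}p_i$. Then $p$ lies in the relative interior of $F$, and $u-p$ is positive and orthogonal to $F$. Hence $p=U_Fu$, where $U_F$ is the orthogonal projection onto the span of $F$. In particular $p$ depends only on $F$. Applying this to $p+\varepsilon h$ we see that each $h$ in the span of $F$ is a linear combination of orthonormal vectors $q_i\in F$. If $h=U_Fx$ with $x\in C$, then the coefficients are $(x\mid q_i)\geq0$. So $U_F$ is positive.

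The face $F':=C\cap F^\perp$ contains $u-p$ and is orthogonal to $p$, so $U_{F'}u=u-p$. Likewise $U_{F''}u=p$, and hence $F''=F$. Thus $U_F$ and $U_{F'}$ are complementary. Being self-adjoint, they are compressions. A finite dimensional order unit space is spectral as soon as every face of its dual cone is the positive part of the range of the adjoint of a compression \cite[Chapter 8]{AS03}. So $A$ is spectral. Its atoms are the extreme points of $K$, and $\hat p(q)=(p\mid q)$. Theorem \ref{thm:atomic} completes the proof.
\end{proof}

\end{document}
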